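\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\Ob}{\mathrm{Ob}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}

\title{\bf Gromov Invariants and Symplectic Circle Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
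\addtocounter{section}{-1}

\begin{document}
\maketitle

\section{Introduction}

A symplectomorphism $f$ of a closed connected symplectic manifold $X$ has a mapping torus $M_f=X\times\R/(x,s)\sim(f(x),s+1)$, and
\[
X_f=M_f\times S^1
\]
is a closed symplectic manifold that fibers over $T^2$. Ionel and Parker [IP] computed one part of its Gromov series. They assumed that $\det(I-f_{*1})=\pm1$, so that $X_f$ has a preferred section class $T$, and showed that the multiples of $T$ contribute the Lefschetz zeta function:
\begin{equation}\label{IP}
Gr^T(X_f)=\zeta_f(t)=\prod_j\det(I-tf_{*j})^{(-1)^{j+1}}.
\end{equation}
In dimension six their formula accounts only for curves of genus one. In this paper we compute the entire Gromov series, first of $X_f$ for arbitrary $f$, and then of every closed symplectic manifold with a symplectic circle action that has no fixed points. We also compute constrained invariants of $X_f$ in every genus.

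\medskip

The Gromov series $Gr(Y)$ is a generating function for the numbers $GW_{g,A}$ that count unconstrained curves of genus $g$ in the class $A$. It has a variable $t_A$ for each $A\in H_2(Y;\Z)$ (Section 1), so we need a zeta function in as many variables. Each closed orbit $\gamma$ of the flow $\partial_s$ on $M_f$ gives a torus $\gamma\times S^1$ in $X_f$. Weighting the orbits by the homology classes of these tori gives a rational function $\hat\zeta_f$, which is the Milnor torsion of $M_f$ (Section 2). It reduces to $\zeta_f$ when each class is replaced by its degree over $T^2$.

\begin{theorem}\label{A}
For every symplectomorphism $f$, in every dimension, the invariants $GW_{g,A}$ of $X_f$ vanish for $g\ne1$, and the full Gromov series is
\[
Gr(X_f)=\hat\zeta_f .
\]
\end{theorem}

When $I-f_{*1}$ is invertible over $\Z$ we have $H_1(M_f)=\Z$, and the theorem says that (\ref{IP}) is the whole series, including in dimension six.

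\medskip

The only feature of $X_f$ that the proof uses is the rotation of the circle factor. Let $S^1=\R/\Z$ act symplectically and without fixed points on a closed symplectic manifold $(Y,\w)$. After a small invariant perturbation of $\w$, which does not change the Gromov invariants, the action has a circle-valued moment map. For $m\ge1$ let $Y_m\subset Y$ be the fixed set of the subgroup of order $m$; it is empty for large $m$. The moment map exhibits $Y_m/S^1$ as a mapping torus, and sweeping by the action turns its loops into tori in $Y$. This gives a zeta function $\zeta_m$ in the variables $t_A$ (Definition \ref{zetam}). Let $\Psi_r$ denote the substitution $t_A\mapsto t_{rA}$ and let $\mu$ be the M\"obius function.

\begin{theorem}\label{B}
If $S^1$ acts symplectically on $Y$ without fixed points, then $GW_{g,A}=0$ for $g\neq1$, and
\begin{equation}\label{main}
Gr(Y)=\prod_{m\ge1}\ \prod_{r\mid m}\ (\Psi_r\zeta_m)^{\mu(r)}.
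\end{equation}
\end{theorem}

Thus $Gr(Y)$ is a rational function with integer coefficients, determined by $[\w]$ and the topology of the action. For a free action (\ref{main}) reads $Gr(Y)=\zeta_1$, and Theorem \ref{A} is a special case. Here $Y$ need not be a product; the orbits may even be contractible [K]. The hypothesis cannot be weakened to ``non-Hamiltonian'': once there are fixed points, the topology of the action no longer determines $Gr(Y)$ (Proposition \ref{sharp}).

Sections 3 and 4 contain the proof. In place of the degeneration used in [IP], we show that only the holomorphic curves fixed by the circle contribute. These are tori lying over closed orbits in $Y/S^1$, and for a suitable almost complex structure all of them, multiple covers included, are regular.

\medskip

Now return to $X_f$ and allow constraints. The classes that generalize the multiples of $T$ are the products $A=b\times[S^1]$ with $b\in H_1(M_f;\Z)$. Write
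\begin{equation}\label{nc}
\hat\zeta_f=\prod_c\,(1-t_{c\times[S^1]})^{-n_c},\qquad n_c\in\Z,
\end{equation}
where $c$ runs over the classes in $H_1(M_f;\Z)$ of positive degree over the circle. Let $E=S^1\times S^1$, and let $\iota_c:E\to X_f$ be the product of a loop representing $c$ with the identity. We write $\lambda_i$ for the Chern classes of the Hodge bundle.

\begin{theorem}\label{C}
Let $\dim X_f=2n$ and $A=b\times[S^1]\neq0$. For $g\ge1$ and classes $a_i\in H^{\rm even}(X_f;\Q)$,
\[
GW_{g,A}(\psi^{p_1}a_1,\dots,\psi^{p_k}a_k)=\sum_{dc=b}n_c\int_{[\M_{g,k}(E,d)]^{\vir}}\big((-1)^{g-1}\lambda_{g-1}\big)^{n-1}\prod_i\psi_i^{p_i}\,\ev_i^*\iota_c^*a_i .
\]
The genus zero invariants in the class $A$ vanish, and if $2n\ge6$ so do all of these invariants with $g\ge2$.
\end{theorem}

This is proved in Section 5. In the last section we give examples and refine the count by homotopy classes. The refinement yields actual curves for every almost complex structure, in numbers governed by the Nielsen numbers $N(f^k)$.

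\begin{cor}\label{D}
Give $T^2$ area $1$. For every compatible $J$ on $X_f$ and every $k\geq 1$, there are at least $N(f^k)/k$ distinct somewhere injective $J$-holomorphic tori of area at most $k$.
\end{cor}

\medskip

In dimension four, formulas of this kind are known through gauge theory. Taubes [T] identified the Gromov and Seiberg--Witten invariants, and the latter were computed for products with a circle by Meng and Taubes [MT], for mapping tori by Salamon [Sa], and for fixed point free actions by Baldridge [B]. See also [Sp] for twisted versions. The idea of matching invariant tori with closed orbits appears in [IP, \S3] and in the work of Hutchings and Lee [HL]. In higher dimensions, Y.-J. Lee [L] related genus one invariants of certain monotone manifolds to a Floer-theoretic torsion, using (\ref{IP}) as an input, and Savelyev [Sv] identified a count of tori in the product of a contact manifold and a circle with the Fuller index of the Reeb flow. Our method is the circle action argument of Hamiltonian Floer theory ([SZ], [FO]), combined with the approach to equivariant invariants through families in [Ru]. Section 5 uses obstruction bundles as in [LP] and [Z]; the change in such bundles across a wall is studied in dimension six in [BS].

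Two questions are not settled here. We do not compute the constrained invariants in classes other than those of Theorem \ref{C}; already for $f=\mathrm{id}$ they include the quantum cohomology of $X$. And we do not know whether, above dimension four, Theorem \ref{A} extends to symplectic forms on $M_f\times S^1$ that cannot be deformed to invariant ones.

\section{Gromov Invariants and Families}

We first fix the invariants and list the properties of the virtual class that we need. We then prove the vanishing lemma that underlies Theorem \ref{B}.

Let $(Y,\w)$ be a closed symplectic $2n$-manifold with a compatible almost complex structure $J$. The stable $J$-holomorphic maps of genus $g$, with $k$ marked points, in the class $A$ form a compact space $\M_{g,k}(Y,A)$ of virtual dimension
\[
2c_1(A)+2(n-3)(1-g)+2k .
\]
Its virtual class [FO] defines the deformation invariants
\[
GW_{g,A}(\psi^{p_1}a_1,\dots,\psi^{p_k}a_k)=\int_{[\M_{g,k}(Y,A)]^{\vir}}\prod_i\psi_i^{p_i}\,\ev_i^*a_i,\qquad a_i\in H^*(Y;\Q).
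\]
For $k=0$ we write $GW_{g,A}$; this is zero unless the virtual dimension is zero. No semipositivity is assumed. By the divisor axiom, the normalization in genus $0$ and $1$ is the one used in [IP].

Introduce variables with $t_{A+B}=t_At_B$, and work with series that have finitely many terms below each value of $\w(A)$. Following [IP, \S1], the {\em Gromov series} is
\begin{equation}\label{Gr}
Gr(Y)=\exp\sum_{j\ge1}\mu(j)\,\Psi_jF,\qquad F=\sum_{A\ne0}\sum_gGW_{g,A}\,t_A .
\end{equation}
By M\"obius inversion this is equivalent to $F=\sum_{d\ge1}\Psi_d\log Gr(Y)$.

\medskip

We also need the virtual class in families. Let $\pi:P\to B$ be a smooth bundle with fiber $Y$ and structure group $\mathrm{Symp}(Y,\w)$ over a closed connected oriented manifold, and suppose that $B$ is simply connected or that $P$ is a product. Choose compatible almost complex structures on the fibers. By L\^e and Ono [LO, Lemma 3.1 and its proof], the space of stable maps into the fibers, of type $(g,k,A)$, is compact and has an oriented Kuranishi structure whose charts fiber over $B$. The form $\w$ need not have a closed extension to $P$. This matters because our actions are not Hamiltonian. The construction of [FO] then has the following standard properties.

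\begin{enumerate}
\item[(V1)] Each open and closed subset $\U$ of the moduli space has a virtual class in rational \v Cech homology, additive under disjoint unions.
\item[(V2)] Let $\beta\in H^*(B)$ be dual to a point, and let $\U_b$ be the part of $\U$ over $b\in B$. The image of $[\U_b]^{\vir}$ in the homology of $\U$ is $\pi^*\beta\cap[\U]^{\vir}$.
\item[(V3)] In virtual dimension zero, a regular map $u$ is isolated and counts $\sgn(u)/|\mathrm{Aut}\,u|$.
\end{enumerate}

\begin{lemma}\label{vanish}
Suppose that $S^1$ acts on $Y$ preserving $\w$ and $J$. Let $\U\subset\M_{g,k}(Y,A)$ be an open and closed subset that contains no fixed point of the induced action. If each $a_i$ is pulled back from $Y/S^1$, then
\[
\int_{[\U]^{\vir}}\prod_i\psi_i^{p_i}\,\ev_i^*a_i=0 .
\]
In particular, when $k=0$ the virtual count of $\U$ is zero.
\end{lemma}

\begin{proof}
The set $\U$ is invariant because $S^1$ is connected. If $u\in\U$ has stabilizer of order $w$, then $y\cdot u\mapsto e^{2\pi iwy}$ is a function on its orbit. Extending and averaging gives a continuous function on $\U$ of weight $w$ that is nonzero at $u$. Finitely many such functions have no common zero, and after taking powers they have a common weight $w$. We obtain an equivariant map $\U\to\C^N\setminus0$ of weight $w\neq0$.

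Consider $P=Y\times_{S^1}S^{2N+1}\to\C P^N$. Its moduli space contains $\U_N=\U\times_{S^1}S^{2N+1}$ as an open and closed subset. The equivariant map is a nowhere zero section, over $\U_N$, of the sum of $N$ copies of $\pi^*\mathcal O(\pm w)$. The Euler class of this bundle is a nonzero multiple of $\pi^*\beta$, so $\pi^*\beta=0$ on $\U_N$. By (V2), $[\U]^{\vir}$ maps to zero in $\U_N$. The classes $\psi_i$ extend to $\U_N$, and so do the $\ev_i^*a_i$, since $P$ maps to $Y/S^1$.
\end{proof}

\section{The Zeta Functions of a Circle Action}

This section is purely topological. We define the functions $\zeta_m$ and express them in terms of linear data along closed orbits.

Let $\varphi$ be a homeomorphism of a compact polyhedron $K$, and let $B$ be its mapping torus with the suspension flow. Suppose that each iterate of $\varphi$ has isolated fixed points. For a simple closed orbit $\gamma$, let $\ind(\gamma^k)$ be the fixed point index of the $k$th iterate of its Poincar\'e map, and set
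\begin{equation}\label{zeta}
\zeta(B)=\exp\sum_\gamma\sum_{k\ge1}\frac{\ind(\gamma^k)}{k}\,t_{k[\gamma]},\qquad[\gamma]\in H_1(B;\Z).
\end{equation}
The Lefschetz formula with twisted coefficients ([Fr], [J]) evaluates this series. For connected $K$, let $\tilde K$ be its preimage in the universal abelian cover of $B$. The time one flow acts on $\tilde K$. Let $F_j$ be the matrix over $\Z[H_1(B)]$ of a cellular approximation of this map on the $j$-chains. Then
\begin{equation}\label{torsion}
\zeta(B)=\prod_j\det(I-F_j)^{(-1)^{j+1}}.
\end{equation}
If $K$ is disconnected, one applies this to each component of $B$, using a connected cross-section. So $\zeta(B)$ is a quotient of integer polynomials with constant term $1$, and it depends only on the isotopy class of $\varphi$. Formula (\ref{torsion}) defines it for every $\varphi$.

\medskip

Now let $S^1$ act symplectically on $Y$, with nowhere zero generator $\xi$. The form $\alpha=\w(\,\cdot\,,\xi)$ is closed, invariant and nowhere zero. Invariant symplectic forms with rational class are dense among invariant ones. After perturbing and rescaling $\w$ we may therefore assume that $\alpha=d\Phi$ for an invariant submersion $\Phi:Y\to\R/\Z$.

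Choose an invariant vector field $\eta$ with $\alpha(\eta)=1$; these form a nonempty convex set. Its flow preserves each $Y_m$ and descends to $B_m=Y_m/S^1$. This identifies $B_m$ with the mapping torus of a homeomorphism of the compact polyhedron $(Y_m\cap\Phi^{-1}(0))/S^1$, well defined up to isotopy.

The circle $\R/\frac1m\Z$ acts on $Y_m$, and sweeping a loop by this action defines a homomorphism $H_1(Y_m)\to H_2(Y)$. It kills every loop that lies in a single orbit. The projection $Y_m\to B_m$ has connected fibers, so by the slice theorem and the Leray spectral sequence, $H_1(B_m)$ is the quotient of $H_1(Y_m)$ by such loops. We get a homomorphism
\[
\sw_m:H_1(B_m;\Z)\to H_2(Y;\Z).
\]

\begin{defn}\label{zetam}
The $m$th zeta function $\zeta_m$ of the action is the image of $\zeta(B_m)$ under $t_c\mapsto t_{\sw_m(c)}$. For the rotation of $X_f=M_f\times S^1$ we write $\hat\zeta_f=\zeta_1$.
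\end{defn}

For $X_f$ we have $B_1=M_f$ and $\sw_1(c)=c\times[S^1]$. The return map of $\partial_s$ is $f^{-1}$, whose iterates have the same Lefschetz numbers as those of $f$. Hence $\hat\zeta_f$ specializes to $\zeta_f$.

\medskip

The fields $\eta$ and $\xi$ commute, so they generate a locally free action of $\R^2$, with $\partial_x\mapsto\eta$ and $\partial_y\mapsto\xi$. Let $Z$ be a compact orbit and let $\ell$ be the order of the isotropy group in $S^1$ of a point $p\in Z$. The stabilizer of $p$ in $\R^2$ is a lattice $\Lambda_Z$ with basis
\[
v_1=(a,b),\quad a>0,\qquad v_2=(0,1/\ell).
\]
It acts linearly on $V=T_pY/T_pZ$ by a representation $\rho$. We call $Z$ {\em hyperbolic} if $\rho(v_1)$ has no eigenvalue of modulus one. Since $\rho(v_2)$ has finite order, this is independent of the choice of $v_1$.

Field's equivariant Kupka--Smale theorem [Fi] says that, for a generic vector field invariant under a compact group, every relative periodic orbit is normally hyperbolic. We apply it to $\eta$ and then divide by $\alpha(\eta)$. So we may assume from now on that {\em every compact orbit is hyperbolic}. There are then finitely many with $a$ below any given bound.

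The simple closed orbits in $B_m$ are the images $\gamma_Z$ of the compact orbits $Z$ with $m\mid\ell$, and
\begin{equation}\label{sweep}
\sw_m[\gamma_Z]=(\ell/m)\,[Z].
\end{equation}
Let $V_m\subset V$ be the subspace fixed by the subgroup of order $m$. It is the normal space to $Z$ in $Y_m$.

\begin{lemma}\label{index}
In $B_m$ we have
\[
\ind(\gamma_Z^k)=\frac m\ell\sum_{j=0}^{\ell/m-1}\sgn\det\big(I-\rho(kv_1+jv_2)\,\big|\,V_m\big).
\]
\end{lemma}

\begin{proof}
The element $\rho(v_2)$ generates an action of $G=\Z/(\ell/m)$ on $V_m$. A transversal to $\gamma_Z$ is a neighborhood of $0$ in $V_m/G$. The $k$th iterate of the Poincar\'e map is covered by an equivariant map with derivative $Q=\rho(kv_1)$. Every $hQ$ with $h\in G$ is hyperbolic, so the linear homotopy to $Q$ creates no fixed points near $0$ in the quotient.

Split $V_m$ into its stable and unstable subspaces, and shrink $Q$ to zero on the stable one. This shows that the index is that of $Q$ on $V^u/G$. Extend $Q$ to the one-point compactification $S$ of $V^u$. The only other fixed point in $S/G$ is $\infty$, which is attracting and has index $1$. Since $H_*(S/G;\Q)$ is the invariant part of $H_*(S;\Q)$, the Lefschetz theorem gives
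\[
1+\ind(\gamma_Z^k)=\frac1{|G|}\sum_{h\in G}L(hQ\,|\,S)=1+\frac1{|G|}\sum_{h\in G}\sgn\det(I-hQ\,|\,V^u).
\]
On the stable subspace $\det(I-hQ)$ is positive, and the lemma follows.
\end{proof}

\section{Invariant Tori}

We now choose almost complex structures adapted to $\eta$, find the fixed points of the circle action on the moduli space, and compute their signs.

Since $\w(\eta,\xi)=1$, the fields $\eta$ and $\xi$ span a symplectic plane field. Fix an invariant compatible complex structure on its symplectic complement. For $\ep>0$, extend this to an invariant compatible structure $J_\ep$ on $Y$ by
\[
J_\ep(\ep\eta)=\xi .
\]
For a compact orbit $Z$ through $p$ and a subgroup $\Lambda\subset\Lambda_Z$ of finite index, define
\[
u_{Z,\Lambda}:\R^2/\Lambda\to Y,\qquad(x,y)\mapsto(x,y)\cdot p .
\]
This map is $J_\ep$-holomorphic for the complex structure $\ep\partial_x\mapsto\partial_y$. Its automorphism group is $\Lambda_Z/\Lambda$, and its class is $[\Lambda_Z:\Lambda]\,[Z]$. Its area is the covolume of $\Lambda$, namely $[\Lambda_Z:\Lambda]\,a/\ell$. As $\ell$ is bounded, each homology class contains only finitely many of these maps.

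\begin{lemma}\label{fixed}
The $S^1$ action on $\M_{g,k}(Y,A)$ has no fixed points unless $(g,k)=(1,0)$. In that case the fixed points are exactly the maps $u_{Z,\Lambda}$ in the class $A$, and these are pairwise non-isomorphic.
\end{lemma}

\begin{proof}
Let $u:C\to Y$ be fixed. The pairs $(y,\phi)\in S^1\times\mathrm{Aut}(C)$ with $y\cdot u=u\circ\phi$ form a closed subgroup that surjects onto $S^1$. So there is a holomorphic vector field $\nu$ on $C$, vanishing at the nodes and marked points, with $du(\nu)=\xi\circ u$. Since $\xi$ has no zeros, neither has $\nu$. Hence $C$ is a smooth torus without marked points.

Write $C=\R^2/\Lambda$ with $\partial_y=\nu$ and $\ep\partial_x=-i\nu$. Then $u_y=\xi$, and the Cauchy--Riemann equation gives $u_x=\eta$. Thus $u=u_{Z,\Lambda}$. Conversely, each such map is fixed, and it determines $Z$ and $\Lambda$.
\end{proof}

\begin{prop}\label{sign}
Let $\Lambda\subset\Lambda_Z$ have basis $w_1=(a',b')$, $w_2=(0,r)$ with $a',r>0$, and let $W\subset V$ be the subspace fixed by $\rho(w_2)$. For all small $\ep$ the map $u=u_{Z,\Lambda}$ is regular of index zero, and
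\[
\sgn(u)=\sgn\det\big(I-\rho(w_1)\,\big|\,W\big).
\]
\end{prop}

\begin{proof}
The map $u$ is an unbranched cover of an embedded torus. The tangential part of its deformation operator is complex linear and accounts exactly for the automorphisms and moduli of the domain. So it suffices to show that the normal operator $D$ is invertible. The sign is then the parity of the spectral flow from $D$ to an invertible complex linear operator.

Use the $\R^2$ action to trivialize the normal bundle over $\R^2$. Sections become functions $\sigma:\R^2\to V$ with $\rho(w)\sigma(z+w)=\sigma(z)$ for $w\in\Lambda$. The symplectic form and complex structure of the normal bundle become $\w_x$ and $J_x$. These are independent of $y$ by invariance, and they are independent of $\ep$. Because $\ep\eta+J_\ep\xi=0$, the Cauchy--Riemann equation can be written
\[
\ep\,(u_x-\eta(u))+J_\ep(u)\,(u_y-\xi(u))=0 .
\]
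Both brackets vanish at $u$, so the linearization is $D=\ep\partial_x+J_x\partial_y$.

Put $H_x=-\frac12J_xJ_x'+\kappa$, where $\kappa$ is a real constant. Then $\partial_x+H_x$ commutes with $J_x$. Hence
\[
D_s=\ep(\partial_x+sH_x)+J_x\partial_y,\qquad0\le s\le1,
\]
is a path from $D$ to a complex linear operator. Sections are periodic in $y$, because $\rho(w_2)$ has finite order, and $D_s$ commutes with translation in $y$. On each Fourier mode $D_s$ is an ordinary differential operator on a circle, and has index zero. We treat the constant mode and the others separately.

\smallskip

{\em The constant mode.} Sections independent of $y$ take values in $W$. Let $Q_s:W\to W$ send $\sigma(0)$ to $\rho(w_1)\sigma(a')$, where $\sigma$ solves $\sigma'+sH_x\sigma=0$. By variation of constants, $D_s$ on this mode has the same kernel, cokernel and determinant line as $I-Q_s$, continuously in $s$. We have $Q_0=\rho(w_1)|_W$, so $I-Q_0$ is invertible by hyperbolicity. The map $Q_1$ is complex linear, and changing $\kappa$ rescales it. Fix $\kappa$ so that $I-Q_1$ is invertible; its real determinant is then positive. The spectral flow on this mode therefore has parity $\sgn\det(I-Q_0)$.

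\smallskip

{\em The other modes.} Suppose that $D_s\sigma=0$ and that $\sigma$ has mean zero in $y$. The 1-form $\w_x(\sigma,d\sigma)$ is defined on $\R^2/\Lambda$, so Stokes' theorem gives
\[
0=\int\big(2\w_x(\sigma_x,\sigma_y)+\w_x'(\sigma,\sigma_y)\big)\,dx\,dy .
\]
Substitute $\sigma_x=-\ep^{-1}J_x\sigma_y-sH_x\sigma$ and use the Poincar\'e inequality in $y$. This yields
\[
2\|\sigma_y\|^2\le C\ep\,\|\sigma\|\,\|\sigma_y\|\le C'\ep\,\|\sigma_y\|^2,
\]
with constants independent of $\ep$ and $s$. For small $\ep$ it follows that $\sigma=0$. Thus every $D_s$ is invertible on these modes, and they contribute no spectral flow.
\end{proof}

\section{The Gromov Series of $Y$}

We can now add up the contributions. The following statement contains Theorem \ref{B} and extends its vanishing assertion to some constrained invariants.

\begin{theorem}\label{full}
Let $S^1$ act symplectically on $Y$ without fixed points.
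\begin{enumerate}
\item[(a)] If $(g,k)\ne(1,0)$ and the $a_i$ are pulled back from $Y/S^1$, then
\[
GW_{g,A}(\psi^{p_1}a_1,\dots,\psi^{p_k}a_k)=0 .
\]
\item[(b)] The unconstrained genus one invariants are given by
\begin{equation}\label{F1}
\sum_{A\neq0}GW_{1,A}\,t_A=\sum_{m\ge1}\ \sum_{\substack{h\ge1\\ \gcd(h,m)=1}}\Psi_h\log\zeta_m .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Lemmas \ref{vanish} and \ref{fixed}.

For (b), fix $A$ and choose $\ep$ so that Proposition \ref{sign} applies to the finitely many maps $u_{Z,\Lambda}$ in this class. These maps are isolated. Their complement in $\M_{1,0}(Y,A)$ is open and closed and has no fixed points, so it contributes nothing by Lemma \ref{vanish}. Since $GW_{1,A}$ is independent of $\ep$, (V1) and (V3) give
\begin{equation}\label{sum}
\sum_{A\neq0}GW_{1,A}\,t_A=\sum_Z\sum_{\Lambda\subset\Lambda_Z}\frac{\sgn(u_{Z,\Lambda})}{[\Lambda_Z:\Lambda]}\;t_{[\Lambda_Z:\Lambda][Z]},
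\end{equation}
with the signs of Proposition \ref{sign}.

Fix $Z$. Each subgroup of finite index in $\Lambda_Z$ is uniquely of the form
\[
\Lambda=\langle\,kv_1+jv_2,\ dv_2\,\rangle,\qquad k,d\ge1,\quad0\le j<d,
\]
and has index $kd$. Write $d/\ell=h/m$ in lowest terms. This is a bijection between the integers $d\ge1$ and the pairs $(m,h)$ with $m\mid\ell$ and $\gcd(h,m)=1$.

The vector $dv_2=(0,h/m)$ generates the subgroup of order $m$ in $S^1$, so the space $W$ of Proposition \ref{sign} is $V_m$. The sign of $u_{Z,\Lambda}$ depends only on $j$ modulo $\ell/m$, and $d=h\ell/m$. By Lemma \ref{index}, the sum of the signs over $j$ is therefore $d\cdot\ind(\gamma_Z^k)$, with the index taken in $B_m$. By (\ref{sweep}), the homology class is $kd\,[Z]=hk\,\sw_m[\gamma_Z]$. So the terms of (\ref{sum}) with given $Z$, $k$, $m$ and $h$ add up to
\[
\frac{\ind(\gamma_Z^k)}{k}\;t_{hk\,\sw_m[\gamma_Z]}.
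\]
For fixed $(m,h)$, summing over $k$ and over all $Z\subset Y_m$ gives $\Psi_h\log\zeta_m$, by (\ref{zeta}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
By (a), $GW_{g,A}=0$ for $g\ne1$, so the series $F$ in (\ref{Gr}) is (\ref{F1}). The sum of $\mu(r)$ over the common divisors $r$ of $h$ and $m$ is $1$ if $\gcd(h,m)=1$ and is $0$ otherwise. Writing $h=dr$, we get
\[
F=\sum_{d\ge1}\Psi_d\Big(\sum_{m\ge1}\sum_{r\mid m}\mu(r)\,\Psi_r\log\zeta_m\Big).
\]
By M\"obius inversion the expression in parentheses is $\log Gr(Y)$. This proves (\ref{main}). For $X_f$ the action is free, and only $\zeta_1=\hat\zeta_f$ remains.
\end{proof}

\section{Constrained Invariants of $X_f$}

Lemma \ref{vanish} says nothing about constraints that involve the circle factor. On $X_f$ there is a second way to localize, because the fibration over $T^2$ has a flat symplectic connection. In this section we use it to prove Theorem \ref{C}.

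After a symplectic isotopy, which changes neither side of the formula, all periodic points of $f$ are nondegenerate ([Ro]; see [IP, Lemma 3.3]). Write $\w=\w_X+ds\wedge d\theta$, where $\w_X$ is the 2-form on $M_f$ induced by the symplectic form of $X$. Choose $J$ compatible with $\w_X$ on the vertical tangent bundle, with $J\partial_s=\partial_\theta$.

For a $J$-holomorphic map $u$, the integral of $u^*\w_X$ is the energy of the vertical part of $du$. If $A=b\times[S^1]$, then $\w_X(A)=0$. So every stable map in the class $A\neq0$ is tangent to the foliation spanned by $\partial_s$ and $\partial_\theta$. It is a nonconstant holomorphic map to a leaf, and the leaf must be compact. Therefore
\begin{equation}\label{split}
\M_{g,k}(X_f,A)=\bigsqcup_{d[\gamma]=b}\M_{g,k}(\gamma\times S^1,d),
\end{equation}
a finite union over simple closed orbits $\gamma$ of $\partial_s$ and degrees $d\geq1$. In genus zero it is empty.

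Fix $Z=\gamma\times S^1$. Its normal bundle $N$ has a flat symplectic connection $\nabla$. The holonomy is the linearized return map $P$ around $\gamma$ and is trivial around $S^1$. The normal operator of $u:C\to Z$ is $D_u\sigma=(\nabla\sigma)^{0,1}$. Let $j(u)\geq1$ be the index of the image of $\pi_1(C)$ in $\pi_1(\gamma)=\Z$. This is a locally constant function on the moduli space.

\begin{lemma}\label{euler}
Each $D_u$ is injective. On the locus where $j(u)=j$, the oriented bundle $\Ob$ of cokernels has rational Euler class
\[
e(\Ob)=\sgn\det(I-P^j)\cdot\big((-1)^{g-1}\lambda_{g-1}\big)^{n-1}.
\]
\end{lemma}

\begin{proof}
For a $u^*N$-valued form $\beta$ of type $(1,0)$, the 2-form $\w(\beta\wedge\beta)$ is a positive multiple of $|\beta|^2$. If $D_u\sigma=0$, this applies to $\beta=\nabla\sigma$, and the integral of $\w(\beta\wedge\beta)$ over each component of $C$ is zero by Stokes' theorem. So $\sigma$ is parallel, and $\ker D_u\cong\ker(I-P^j)=0$. This argument works for any flat symplectic bundle and any compatible complex structure on it.

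Lifting the maps to the $j$-fold cover of $Z$ in the $\gamma$ direction replaces the moduli space by a finite cover. We may thus assume that $j=1$. A deformation of $P$ through symplectic matrices with $\det(I-P)\ne0$ keeps all the $D_u$ injective, so it does not change $e(\Ob)$. These matrices form exactly two components, distinguished by the sign of the determinant [CZ]. Hence we may take $P$ to be the direct sum of $n-2$ blocks $-I_2$ and one block
\[
P_x=\begin{pmatrix}1&1\\x&1+x\end{pmatrix},\qquad\det(I-P_x)=-x,
\]
with $x\neq0$ small. (For $n=1$ there is nothing to prove.) The Euler class is multiplicative, so we can treat the blocks one at a time.

For the block $-I_2$, take $N$ to be a flat complex line bundle. Then $\Ob=H^1(C,u^*N)$ is a complex bundle of rank $g-1$. Deforming $N$ to the trivial bundle shows that $\Ob=\mathbb E^*-\C$ in $K$-theory, where $\mathbb E$ is the Hodge bundle. Thus $e(\Ob)=(-1)^{g-1}\lambda_{g-1}$. For $x<0$ the block $P_x$ lies in the same component as $-I_2$. It remains to show that the Euler class changes sign as $x$ crosses $0$.

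At $x=0$, the kernel of every $D_u$ is spanned by the parallel section $v=(1,0)$, so the cokernels form a bundle $\Ob_0$. Identify the bundles for different $x$ so that $\nabla_xv=x\vartheta+O(x^2)$, where $\vartheta$ is an $N$-valued 1-form pulled back from $\gamma$. The class of $\vartheta$ in $H^1(\gamma;N)=\R^2/(I-P_0)\R^2$ is $\pm\dot P_0v=\pm(0,1)$, which is nonzero. By Lyapunov--Schmidt reduction over the compact moduli space, the family $D_u$ for small $x$ is equivalent to a bundle map
\[
\R v\to\Ob_0,\qquad v\mapsto x\,\mathfrak s+O(x^2),\qquad\mathfrak s(u)=[(u^*\vartheta)^{0,1}].
\]

We claim that $\mathfrak s$ has no zeros. If $(u^*\vartheta)^{0,1}=D_u\sigma$, then $\beta=u^*\vartheta-\nabla\sigma$ is closed and of type $(1,0)$. By Stokes' theorem, $\int\w(\beta\wedge\beta)=\int u^*\w(\vartheta\wedge\vartheta)=0$, so $\beta=0$. Then $[\vartheta]$ pulls back to zero in $H^1(C;u^*N)$. This is impossible, because $\pi_1(C)\to\pi_1(\gamma)$ is onto and so pullback is injective on $H^1$.

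Consequently the cokernel bundles for small $x>0$ and $x<0$ are both isomorphic to $\Ob_0/\R\mathfrak s$. They are oriented by $\Ob_0$ together with the sections $\mathfrak s$ and $-\mathfrak s$ respectively, so their Euler classes are opposite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We use Zinger's comparison theorem [Z, Theorem 1.2], for constraints transverse to the submanifold. Let $Z$ be a compact almost complex submanifold, and suppose that the normal operator is injective at every stable map to $Z$ of the given type. The theorem says that these maps contribute
\[
\int_{[\M_{g,k}(Z,d)]^{\vir}}e(\Ob)\prod_i\psi_i^{p_i}\,\ev_i^*(a_i|_Z)
\]
to the invariant with even constraints $a_i$. We apply it to each term of (\ref{split}), with $e(\Ob)$ given by Lemma \ref{euler}.

For each $\gamma$, define numbers $\nu_l(\gamma)$ recursively by
\[
\sgn\det(I-P^j)=\sum_{l\mid j}l\,\nu_l(\gamma).
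\]
The factor of $\gamma$ in (\ref{zeta}) is then $\prod_l(1-t_{l[\gamma]})^{-\nu_l(\gamma)}$. Comparing with (\ref{nc}),
\begin{equation}\label{ncsum}
n_c=\sum_{l[\gamma]=c}\nu_l(\gamma).
\end{equation}

The maps with $l\mid j(u)$ are those that lift to the $l$-fold cover $Z_l=\gamma^l\times S^1$. The space $\M_{g,k}(Z_l,d/l)$ is an $l$-sheeted covering of this locus, with the same deformation theory and the same classes $\psi_i$ and $\lambda_i$. So $l$ times the integral over the locus is the integral over $\M_{g,k}(Z_l,d/l)$. It follows that $Z$ contributes
\[
\sum_{l\mid d}\nu_l(\gamma)\int_{[\M_{g,k}(Z_l,d/l)]^{\vir}}\big((-1)^{g-1}\lambda_{g-1}\big)^{n-1}\prod_i\psi_i^{p_i}\,\ev_i^*(a_i|_{Z_l}).
\]
Each $Z_l$ is deformation equivalent to $E$, and the map that it induces on cohomology depends only on $c=l[\gamma]$. Summing over $\gamma$ and using (\ref{ncsum}) gives the formula.

Finally, on $\M_{g,k}(E,d)$ with $d>0$, the pullback of a holomorphic 1-form on $E$ is a nowhere zero section of $\mathbb E$. So $\lambda_g=0$. Mumford's relation $c(\mathbb E)c(\mathbb E^*)=1$ then gives $\lambda_{g-1}^2=2\lambda_g\lambda_{g-2}=0$ for $g\ge2$. This is the vanishing for $n\ge3$.
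\end{proof}

\section{Examples and Applications}

We begin with actions that are not free, for which the factors with $m>1$ in (\ref{main}) appear.

\begin{ex}
Let $f$ and $h$ be commuting symplectomorphisms of $X$ with $h^q=\mathrm{id}$. Let $Y$ be the flat $X$-bundle over $T^2$ with monodromy $f$ in the $s$ direction and $h$ in the $\theta$ direction. Translation by $qy$ in $\theta$ is a circle action without fixed points. The set $Y_m$ is empty unless $q=em$ for an integer $e$, and in that case $B_m$ is the mapping torus of $f$ on $\mathrm{Fix}(h^e)/\langle h\rangle$.

Let $z_e(t)$ be the ordinary Lefschetz zeta function of $f$ on this quotient. If we record only the degree over $T^2$, then $\zeta_m=z_e(t^e)$, and Theorem \ref{B} gives
\[
Gr(Y)=\prod_{em=q}\ \prod_{r\mid m}z_e(t^{er})^{\mu(r)}=1+L\big(f\,|\,\mathrm{Fix}(h)\big)\,t+\cdots.
\]
The case $q=1$ is (\ref{IP}). In general, the Lefschetz number of $f$ on $\mathrm{Fix}(h)$ is a deformation invariant of the symplectic fibration $Y\to T^2$.

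For instance, let $f$ and $h$ be half turns of $S^2$ about perpendicular axes. Then $Y$ is the nontrivial $S^2$-bundle over $T^2$, with $z_2=(1-t)^{-2}$ and $z_1=(1-t^2)^{-1}$. Hence
\[
Gr(Y)=\frac{1-t^4}{(1-t^2)^3}=\sum_{k\ge0}(2k+1)\,t^{2k},
\]
in agreement with the wall crossing numbers of Li and Liu [LL].
\end{ex}

The count in Section 4 can be carried out separately in each homotopy class. This proves the existence result stated in the introduction.

\begin{proof}[Proof of Corollary \ref{D}]
Let $\gamma$ be a loop in $M_f$ of degree $k$ over the circle. Put $\Gamma=\langle\gamma\rangle\times\Z\subset\pi_1(X_f)$ and $A=[\gamma]\times[S^1]$. The maps $u\in\M_{1,0}(X_f,A)$ for which $u_*\pi_1(C)$ is conjugate to $\Gamma$ form an open and closed subset $\U$. Its virtual count is independent of $J$, by (V2) for the product bundle over a circle.

Compute this count with $J_\ep$, as in (\ref{sum}). The invariant tori in $\U$ are the products of $S^1$ with the closed orbits, simple or iterated, that are freely homotopic to $\gamma$. The count is therefore $1/k$ times the total index of the corresponding fixed points of the $k$th iterate of the return map. These points make up at most $k$ Nielsen classes, all with the same index, and every Nielsen class arises from some $\gamma$ [J]. So the count is nonzero for at least $N(f^k)/k$ free homotopy classes $\gamma$. For each of them, $\U$ is nonempty for every $J$.

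Let $u\in\U$. Since $\Gamma$ has rank two, the domain of $u$ is a smooth torus with trees of spheres attached. On that torus, $u$ covers a somewhere injective torus $u':C'\to X_f$ of area at most $\w(A)=k$. The homomorphism $\pi_1(C')\to\pi_1(T^2)$ has image of rank two, so it is injective. Hence $\Gamma$ is recovered from $u'$, up to conjugacy, as the image of the subgroup of $\pi_1(C')$ lying over $k\Z\times\Z$. Different classes $\gamma$ thus give different tori.
\end{proof}

If $f$ is a pseudo-Anosov map of a surface, then $N(f^k)$ grows exponentially [J]. This holds even when $f$ acts trivially on homology, in which case $\zeta_f$ does not distinguish $f$ from the identity.

\medskip

Finally, we show that Theorem \ref{B} has no extension to all non-Hamiltonian actions.

\begin{prop}\label{sharp}
There are two closed symplectic $10$-manifolds with non-Hamiltonian symplectic circle actions, and an equivariant homeomorphism between them that preserves $[\w]$ but not the Gromov series.
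\end{prop}

\begin{proof}
Tolman [To] constructed a non-Hamiltonian symplectic circle action on a closed $6$-manifold $W$ with exactly $32$ fixed points. Thus $\chi(W)=32$. For a fibered knot $K$, let $E(2,K)$ be the symplectic homotopy $K3$ surface of [IP], and let the circle act on the second factor of $E(2,K)\times W$.

Take $K$ to be the trefoil and the figure eight knot. By [IP, Proposition 5.6], the two 4-manifolds are homeomorphic by a map that preserves $[\w]$ and the fiber class. Its product with the identity of $W$ is equivariant. By [IP, Theorem 0.3 and Lemma 6.3], the multiples of the fiber class contribute $A_K(t)^{\chi(W)}$ to the Gromov series of the product, where $A_K$ is the Alexander polynomial. These contributions are $(1-t+t^2)^{32}$ and $(1-3t+t^2)^{32}$.
\end{proof}

\end{document}
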